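\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\USC}{\mathrm{USC}(\D)}
\newcommand{\hypo}{\operatorname{hypo}}
\newcommand{\epi}{\operatorname{epi}}
\newcommand{\GEV}{\operatorname{GEV}}
\newcommand{\FF}{\mathsf{F}}
\newcommand{\QQ}{\mathsf{Q}}
\newcommand{\eqd}{\stackrel{d}{=}}

\begin{document}

\title[Sklar's theorem via excursion sets]{Sklar's theorem for upper semicontinuous processes. A short proof via excursion sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sabourin and Segers extended Sklar's theorem to processes with upper semicontinuous (usc) trajectories and used it to standardize the margins of max-stable processes. The main difficulty is to show that the pointwise quantile and probability integral transforms act measurably on the space of usc functions. We give a short proof of their results. Up to a fixed closed set, an excursion set of the transformed trajectory is the set on which the original trajectory reaches a deterministic, lower semicontinuous threshold. Semicontinuity and measurability both follow from this observation, without any use of hypo-convergence. We also show that a finiteness assumption made for max-stable processes holds automatically.
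\end{abstract}

\maketitle

\section{Introduction}

By Sklar's theorem \cite{Sklar}, a random vector can be described in two steps: one chooses a vector with uniform components, and one applies a quantile function to each component. When the margins are continuous, the distribution functions undo the second step. Extreme-value theory relies on this device to reduce max-stable laws to those with unit-Fr\'echet margins.

For a stochastic process, one also wants the transformed object to remain a random element of the chosen function space. Benth, Di Nunno and Schroers \cite{BDS} study this question for spaces of continuous and of integrable functions, among others. Upper semicontinuous (usc) functions form a natural setting for extremes \cite{MS,Vervaat}, but here the finite-dimensional distributions do not determine the law, and measurability cannot be checked one coordinate at a time.

The usc case is due to Sabourin and Segers \cite{SS}. Their version of Sklar's theorem has two parts, Propositions~4.1 and~4.2 of that paper, and is specialized to max-stable processes in Propositions~5.1--5.3. Theirs is the only proof that we know of. It introduces a class of transformations, proves a $\limsup$ inequality along hypo-convergent sequences, and extracts subsequences to show that certain sets of functions are closed. Further lemmas deal with compositions, quantile functions, quantiles of upper limits, and separability of usc functions.

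The aim of this note is to obtain all five propositions more simply. Instead of following a transformation along sequences of functions, we invert it at a fixed level. For the distribution functions $F_s$ and quantile functions $Q_s$ in question,
\[
  Q_s(p) \ge y \iff p \ge F_s(y-),
  \qquad
  F_s(x) \ge p \iff x \ge \min\{t : F_s(t) \ge p\}.
\]
The semicontinuity hypotheses of the theorem say that the thresholds on the right are lower semicontinuous in $s$. A transformed trajectory thus reaches a given level where the hypograph of the original trajectory meets a fixed closed set, and such hitting events are measurable. No convergence of functions or of sets enters the proof. The only result imported from random set theory is the description of the $\sigma$-field by hitting events, which \cite{SS} uses too.

The ingredients are not new. Testing measurability on level sets is familiar from the theory of normal integrands; see \cite[Chapter~14]{RW} and \cite{AM}. The first equivalence above occurs in \cite{SS}, where it is used to study the margins. Our appeals to Fatou's lemma and to a countable dense subset of a hypograph, and the calculation in Lemma~\ref{lem:change}, are condensed forms of arguments in \cite{SS}. All of these are proved below.

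Section~\ref{sec:usc} relates usc processes to their excursion sets, and Section~\ref{sec:transfo} treats the two transforms. Sklar's theorem follows in Section~\ref{sec:sklar} and its max-stable version in Section~\ref{sec:max}; the five propositions carry the same numbers as in the arXiv version of \cite{SS}. Section~\ref{sec:concl} contains closing comments. The appendix covers an alternative reading of one hypothesis.

\section{Usc processes and their excursion sets}
\label{sec:usc}

Throughout, $\D$ is a non-empty, locally compact subset of $\R^d$. For functions $z, g : \D \to [-\infty,\infty]$, write $\{z \ge g\} = \{s \in \D : z(s) \ge g(s)\}$. The function $z$ is usc if its \emph{excursion sets} $\{z \ge y\}$, $y \in \R$, are closed, and $g$ is lower semicontinuous (lsc) if $-g$ is usc. These properties are equivalent to the closedness in $\D \times \R$ of, respectively,
\[
  \hypo z = \{(s,x) \in \D \times \R : x \le z(s)\},
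  \qquad
  \epi g = \{(s,x) \in \D \times \R : x \ge g(s)\}.
\]

Let $\USC$ be the set of usc functions $\D \to [-\infty,\infty]$ and put
\[
  H(A) = \{z \in \USC : \hypo z \cap A \neq \varnothing\}, \qquad A \subset \D \times \R.
\]
The \emph{hypo-topology} is generated by the sets $H(G)$, $G$ open, and the complements of the sets $H(K)$, $K$ compact. We equip $\USC$ with its Borel $\sigma$-field. Because $\D \times \R$ is locally compact, Hausdorff and second countable, this $\sigma$-field is already generated by the sets $H(G)$, $G$ open; see \cite[Chapter~2]{Matheron} or \cite[Chapter~1]{Molchanov}. A \emph{usc process} is a measurable map from a probability space into $\USC$.

The sets $H(K)$ are closed, so $H(A)$ is measurable for every $\sigma$-compact $A$. This includes every intersection of a closed and an open subset of $\D \times \R$. Taking singletons shows that the evaluations $z \mapsto z(s)$ are measurable. The map $(z,z') \mapsto z \vee z'$ is measurable as well, since it takes the union of the hypographs.

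Let $(\Omega,\mathcal{A})$ be any measurable space. A map $X$ from $\Omega$ to the closed subsets of $\D$ is a \emph{random closed set} if $\{X \cap O \ne \varnothing\} \in \mathcal{A}$ for every open $O \subset \D$.

\begin{lem}
\label{lem:exc}
Let $\eta$ be a map from $\Omega$ to the functions $\D \to [-\infty,\infty]$.
\begin{enumerate}[(i)]
\item If $\eta$ is a measurable map into $\USC$ and $g : \D \to \R$ is lsc, then $\{\eta \ge g\}$ is a random closed set.
\item If $\{\eta \ge y\}$ is a random closed set for all $y$ in a dense set $Y \subset \R$, then $\eta$ is a measurable map into $\USC$.
\end{enumerate}
\end{lem}

\begin{proof}
\textit{(i)} The set is closed because $\eta - g$ is usc. It meets an open set $O$ if and only if $\eta \in H(\epi g \cap (O \times \R))$.

\textit{(ii)} We may take $Y$ countable. The trajectories are usc, since $\{\eta \ge x\}$ is the intersection of the sets $\{\eta \ge y\}$ over $y \in Y$, $y < x$. An open subset of $\D \times \R$ is a countable union of sets $O \times I$, with $O$ open and $I$ an open interval. Finally, $\eta \in H(O \times I)$ if and only if $\{\eta \ge y\}$ meets $O$ for some $y \in Y \cap I$.
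\end{proof}

\section{The two marginal transformations}
\label{sec:transfo}

For each $s \in \D$, let $F_s$ be the distribution function of a law on $[-\infty,\infty]$, and let $F_s(y-)$ be the mass of $[-\infty,y)$. The right-continuous quantile function is
\[
  Q_s(p) = \sup\{x \in \R : F_s(x) \le p\}, \qquad p \in [0,1],
\]
where $\sup\varnothing = -\infty$. Note that $Q_s(1) = \infty$. For $y \in \R$ and $p \in [0,1]$,
\begin{equation}
\label{eq:inv}
  Q_s(p) \ge y \iff p \ge F_s(y-),
\end{equation}
because both sides say that $F_s(x) \le p$ for all real $x < y$. Substituting for $p$ a variable $V$ uniform on $[0,1]$ gives $\Pr[Q_s(V) \ge y] = 1 - F_s(y-)$, so that
\begin{equation}
\label{eq:law}
  Q_s(V) \text{ has distribution function } F_s.
\end{equation}
Reading \eqref{eq:inv} as an equality between subsets of $\D$ gives
\begin{equation}
\label{eq:dual}
  s \mapsto Q_s(p) \text{ is usc for all } p \in [0,1]
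  \iff
  s \mapsto F_s(y-) \text{ is lsc for all } y \in \R.
\end{equation}

\begin{lem}
\label{lem:fatou}
If the $F_s$ are the margins of a usc process $\xi$, the conditions in \eqref{eq:dual} hold.
\end{lem}

\begin{proof}
Let $s_n \to s$. On the event $\{\xi(s) < y\}$, we have $\xi(s_n) < y$ for all large $n$. Fatou's lemma yields $F_s(y-) \le \liminf_n F_{s_n}(y-)$.
\end{proof}

Define the pointwise transforms of $z \in \USC$ by
\[
  (\QQ z)(s) = Q_s\bigl((z(s) \vee 0) \wedge 1\bigr),
  \qquad
  (\FF z)(s) = F_s(z(s)).
\]

\begin{prop}
\label{prop:maps}\leavevmode
\begin{enumerate}[(i)]
\item If the conditions in \eqref{eq:dual} hold, $\QQ$ is a measurable map from $\USC$ to itself.
\item If no $F_s$ has an atom in $[-\infty,\infty]$ and $s \mapsto F_s(x)$ is usc for all $x \in \R$, then $\FF$ is a measurable map from $\USC$ to itself.
\end{enumerate}
\end{prop}

\begin{proof}
Take $\Omega = \USC$. By Lemma~\ref{lem:exc}(i), the map $z \mapsto \{z \ge g\}$ is a random closed set for every real-valued lsc function $g$.

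\textit{(i)} Fix $y \in \R$. The function $g(s) = F_s(y-)$ is lsc with values in $[0,1]$, and by \eqref{eq:inv},
\[
  \{\QQ z \ge y\} = \{z \ge g\} \cup \{g \le 0\}.
\]
The last set is closed and does not depend on $z$. Lemma~\ref{lem:exc}(ii) applies.

\textit{(ii)} Fix $0 < p < 1$. As $F_s$ is continuous with limits $0$ and $1$, there is a smallest real number $g(s)$ at which it reaches $p$. Thus $F_s(x) \ge p$ if and only if $x \ge g(s)$, for all $x \in [-\infty,\infty]$. For real $x$, the set $\{g \le x\} = \{s : F_s(x) \ge p\}$ is closed, so $g$ is lsc. Moreover,
\[
  \{\FF z \ge p\} = \{z \ge g\}.
\]
For $p \le 0$ the left-hand side is $\D$, and for $p > 1$ it is empty. Lemma~\ref{lem:exc}(ii) applies with $Y = \R \setminus \{1\}$.
\end{proof}

\section{Sklar's theorem for usc processes}
\label{sec:sklar}

The first half of the theorem identifies the margins that can be attached to a usc process with uniform margins. The second half starts from a given process and standardizes it.

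\begin{prop}[Prescribing the margins]
\label{prop:I}
Let $Z$ be a usc process whose margins are uniform on $[0,1]$, and let $F_s$ and $Q_s$ be as in Section~\ref{sec:transfo}. Put $\xi(s) = Q_s((Z(s) \vee 0) \wedge 1)$. Then $\xi$ is a usc process with margins $F_s$ if and only if $s \mapsto Q_s(p)$ is usc for all $p \in [0,1]$.
\end{prop}

\begin{proof}
The margins of $\xi = \QQ Z$ are the $F_s$, by \eqref{eq:law}. The condition is necessary by Lemma~\ref{lem:fatou} and sufficient by Proposition~\ref{prop:maps}(i).
\end{proof}

\begin{prop}[Standardizing the margins]
\label{prop:II}
Let $\xi$ be a usc process with marginal distribution functions $F_s$ and quantile functions $Q_s$. Assume that no margin has an atom in $[-\infty,\infty]$ and that $s \mapsto F_s(x)$ is usc for all $x \in \R$.
\begin{enumerate}[(i)]
\item $Z(s) = F_s(\xi(s))$ defines a usc process with margins uniform on $[0,1]$.
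\item $\tilde\xi(s) = Q_s(Z(s))$ defines a usc process, and $\Pr[\tilde\xi(s) = \xi(s)] = 1$ for each $s \in \D$. Hence $\xi$ and $\tilde\xi$ share their finite-dimensional distributions.
\end{enumerate}
\end{prop}

\begin{proof}
\textit{(i)} By Proposition~\ref{prop:maps}(ii), $Z = \FF\xi$ is a usc process. In the absence of atoms, $F_s(Q_s(p)) = p$ for $0<p<1$. So \eqref{eq:law} gives $Z(s) \eqd F_s(Q_s(V)) \eqd V$.

\textit{(ii)} By Lemma~\ref{lem:fatou} and Proposition~\ref{prop:I}, $\tilde\xi$ is a usc process with margins $F_s$. The definition of $Q_s$ gives $Q_s(F_s(x)) \ge x$ on $[-\infty,\infty]$, so $\tilde\xi(s) \ge \xi(s)$. Therefore
\[
  \Pr[\xi(s) < y \le \tilde\xi(s)] = \Pr[\tilde\xi(s) \ge y] - \Pr[\xi(s) \ge y] = 0
\]
for every rational $y$, and $\tilde\xi(s) = \xi(s)$ almost surely.
\end{proof}

\section{Max-stable processes}
\label{sec:max}

After fixing notation in Subsection~\ref{sub:gev}, we show in Subsection~\ref{sub:max} that a change of margins preserves max-stability. This one statement serves for both directions of the standardization in Subsection~\ref{sub:sklar}.

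\subsection{Extreme-value margins}
\label{sub:gev}

For $\theta = (\gamma,\mu,\sigma) \in \Theta = \R \times \R \times (0,\infty)$, the generalized extreme-value law $\GEV(\theta)$ has distribution function
\[
  F(x;\theta) = \exp\bigl[-\{1 + \gamma(x-\mu)/\sigma\}_+^{-1/\gamma}\bigr], \qquad x \in \R.
\]
A negative power of $0$ is $\infty$, and for $\gamma = 0$ the formula is read as $\exp[-e^{-(x-\mu)/\sigma}]$. We set $F(-\infty;\theta) = 0$ and $F(\infty;\theta) = 1$. Let $Q(\,\cdot\,;\theta)$ be the right-continuous quantile function, so that $Q(0;\theta)$ is the lower endpoint of the law and $Q(1;\theta) = \infty$.

The function $F$ is continuous in $x$ and in $\theta$. It increases strictly between the endpoints of the law, whence
\begin{equation}
\label{eq:QF}
  Q(F(x;\theta);\theta) = x \quad \text{if } x \ge Q(0;\theta) \text{ and } F(x;\theta) < 1.
\end{equation}
Put $a_{n,\theta} = n^\gamma$ and $b_{n,\theta} = (\sigma - \gamma\mu)(n^\gamma - 1)/\gamma$, read as $\sigma\log n$ if $\gamma = 0$. Both are continuous in $\theta$. For $x \in [-\infty,\infty]$ and $p \in [0,1]$,
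\begin{equation}
\label{eq:scale}
  F(a_{n,\theta}\,x + b_{n,\theta};\theta) = F(x;\theta)^{1/n},
  \qquad
  Q(p^{1/n};\theta) = a_{n,\theta}\,Q(p;\theta) + b_{n,\theta}.
\end{equation}
The first identity is checked by substitution, and the second follows from it by the definition of $Q$.

The unit-Fr\'echet law corresponds to $\theta^* = (1,1,1)$, for which $a_{n,\theta^*} = n$ and $b_{n,\theta^*} = 0$. Write $\Phi = F(\,\cdot\,;\theta^*)$. We have $Q(p;\theta^*) = -1/\log p$, with values $0$ at $p=0$ and $\infty$ at $p=1$, and $\Phi(-1/\log p) = p$ on $[0,1]$.

Given a function $\theta : \D \to \Theta$, we write $\FF_\theta$ and $\QQ_\theta$ for the transforms associated with $F_s = F(\,\cdot\,;\theta(s))$, and we regard $a_{n,\theta}$ and $b_{n,\theta}$ as functions on $\D$.

\subsection{Max-stability under a change of margins}
\label{sub:max}

We use the definition of \cite{SS}.

\begin{defn}
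Let $\xi_1,\xi_2,\ldots$ be independent copies of a usc process $\xi$. Call $\xi$ \emph{max-stable} if for each $n \ge 1$ there are functions $a_n : \D \to (0,\infty)$ and $b_n : \D \to \R$ for which $a_n\xi + b_n$ is a usc process with the same law on $\USC$ as $\bigvee_{i=1}^n \xi_i$. If its margins are moreover unit-Fr\'echet, call $\xi$ \emph{simple max-stable}.
\end{defn}

If such a process has $\GEV(\theta(s))$ margins, comparing quantiles at $s$ gives $a_n(s)\,Q(p;\theta(s)) + b_n(s) = Q(p^{1/n};\theta(s))$ for $0<p<1$. By \eqref{eq:scale}, necessarily $a_n = a_{n,\theta}$ and $b_n = b_{n,\theta}$.

\begin{lem}
\label{lem:change}
Let $\eta$ be a max-stable usc process with $\GEV(\theta(s))$ margins, $\theta$ being continuous. Let $\theta' : \D \to \Theta$ be such that $s \mapsto Q(p;\theta'(s))$ is usc for all $p \in [0,1]$. Then $\QQ_{\theta'}\FF_\theta\,\eta$ is a max-stable usc process with norming functions $a_{n,\theta'}$ and $b_{n,\theta'}$.
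\end{lem}

\begin{proof}
By Proposition~\ref{prop:maps}, $T = \QQ_{\theta'}\FF_\theta$ maps $\USC$ measurably to itself. It acts on each coordinate by a non-decreasing function, so it commutes with finite maxima. If the $\eta_i$ are independent copies of $\eta$, the $T\eta_i$ are independent copies of $T\eta$, and
\[
  \bigvee_{i=1}^n T\eta_i
  = T\Bigl(\bigvee_{i=1}^n \eta_i\Bigr)
  \eqd T(a_{n,\theta}\,\eta + b_{n,\theta})
  = a_{n,\theta'}\,T\eta + b_{n,\theta'}.
\]
The last equality holds pointwise by \eqref{eq:scale}. It also shows that the right-hand side is a usc process.
\end{proof}

\subsection{Sklar's theorem in the max-stable case}
\label{sub:sklar}

\begin{prop}[Prescribing GEV margins]
\label{prop:maxI}
Given a simple max-stable usc process $\xi^*$ and any $\theta : \D \to \Theta$, put $\xi(s) = Q(\Phi(\xi^*(s));\theta(s))$. Then $\xi$ is a usc process with $\GEV(\theta(s))$ margins if and only if $s \mapsto Q(p;\theta(s))$ is usc for all $p \in [0,1]$. In that case $\xi$ is max-stable, with norming functions $a_{n,\theta}$ and $b_{n,\theta}$.
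\end{prop}

\begin{proof}
By Proposition~\ref{prop:II}(i), $\FF_{\theta^*}\xi^*$ is a usc process with uniform margins. Since $\xi = \QQ_\theta\FF_{\theta^*}\xi^*$, the equivalence is Proposition~\ref{prop:I} and the last claim is Lemma~\ref{lem:change}.
\end{proof}

\begin{prop}[Standardizing GEV margins]
\label{prop:gevII}
Let $\xi$ be a usc process with $\GEV(\theta(s))$ margins, $\theta$ being continuous. Put
\begin{equation}
\label{eq:star}
  \xi^*(s) = -1/\log F(\xi(s);\theta(s)),
  \qquad
  \tilde\xi(s) = Q(\Phi(\xi^*(s));\theta(s)).
\end{equation}
Both are usc processes, and $\xi^*$ has unit-Fr\'echet margins. Almost surely, for all $s \in \D$ simultaneously,
\[
  \tilde\xi(s) =
  \begin{cases}
    \xi(s) & \text{if } \xi^*(s) < \infty,\\
    \infty & \text{if } \xi^*(s) = \infty.
  \end{cases}
\]
\end{prop}

\begin{proof}
With $Z = \FF_\theta\xi$, we have $\xi^* = \QQ_{\theta^*}Z$ and $\tilde\xi = \QQ_\theta Z$. The first assertion thus follows from Propositions~\ref{prop:I} and~\ref{prop:II}.

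Let $\ell(s) = Q(0;\theta(s))$. By \eqref{eq:inv} with $p = 0$, each point of $\hypo\ell$ lies in $\hypo\xi$ almost surely. So, almost surely, the closed set $\hypo\xi$ contains a fixed countable dense subset of $\hypo\ell$, and hence all of $\hypo\ell$. On this event, $\xi \ge \ell$ everywhere. If $\xi^*(s) < \infty$, then $Z(s) < 1$ and \eqref{eq:QF} gives $\tilde\xi(s) = \xi(s)$. Otherwise $Z(s) = 1$ and $\tilde\xi(s) = \infty$.
\end{proof}

\begin{prop}[Standardizing a max-stable process]
\label{prop:maxII}
In the setting of Proposition~\ref{prop:gevII}, suppose that
\begin{equation}
\label{eq:finite}
  \sup_{s \in K} F(\xi(s);\theta(s)) < 1 \quad \text{almost surely, for each compact } K \subset \D.
\end{equation}
Then $\tilde\xi = \xi$ almost surely, and $\xi$ is max-stable if and only if $\xi^*$ is simple max-stable.
\end{prop}

\begin{proof}
Countably many compact sets cover $\D$, so almost surely $\xi^*$ is finite everywhere. By Proposition~\ref{prop:gevII}, $\tilde\xi = \xi$ almost surely.

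If $\xi$ is max-stable, so is $\xi^* = \QQ_{\theta^*}\FF_\theta\xi$, by Lemma~\ref{lem:change}. If $\xi^*$ is simple max-stable, then $\tilde\xi = \QQ_\theta\FF_{\theta^*}\xi^*$ is max-stable by Lemmas~\ref{lem:fatou} and~\ref{lem:change}. The property passes to $\xi$, since $a_{n,\theta}\xi + b_{n,\theta}$ is a usc process by Lemma~\ref{lem:exc}, applied with the continuous thresholds $(y - b_{n,\theta})/a_{n,\theta}$.
\end{proof}

\begin{rem}[The equivalence does not require \eqref{eq:finite}]
\label{rem:finite}
The passage from $\xi$ to $\xi^*$ did not use \eqref{eq:finite}. Conversely, \eqref{eq:finite} holds whenever $\xi^*$ is simple max-stable. For open $O \subset \D$, let $\pi(O) = \Pr[\sup_O \xi^* < \infty]$. From $\xi_1^* \vee \xi_2^* \eqd 2\xi^*$ we get $\pi(O)^2 = \pi(O)$, so $\pi(O) \in \{0,1\}$. As $\xi^*(s)$ is almost surely finite and the trajectories are usc, $\pi(O) \to 1$ along balls shrinking to $s$. Every point therefore has a neighbourhood with $\pi(O) = 1$. Finitely many of these cover $K$, so $\sup_K \xi^* < \infty$ almost surely, which is \eqref{eq:finite}. This reasoning is modelled on the treatment of fixed points of infinitely divisible random sets in \cite[Chapter~3]{Matheron}.
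\end{rem}

\begin{rem}[Continuity of $\theta$]
\label{rem:theta}
The statement of Proposition~5.3 in \cite{SS} refers back to Proposition~5.2 without repeating that $\theta$ is continuous, but its proof uses continuity. Without it, $\xi^*$ may fail to have usc trajectories \cite[Example~5.1]{SS}. One could also read the statement as assuming only that $\xi^*$ is a usc process. Appendix~\ref{app} covers that reading.
\end{rem}

\section{Conclusion}
\label{sec:concl}

Both halves of Sklar's theorem for usc processes come down to one fact: a usc process reaches a deterministic lsc threshold on a random closed set. The thresholds are the left limits of the distribution functions in one direction and the left-continuous quantiles in the other. Max-stability is then carried along by measurable maps that commute with maxima.

We have treated only the two transformations that the theorem concerns. The auxiliary Proposition~3.1 of \cite{SS} covers a wider class and was not needed. The problem raised in \cite{SS} of finding necessary and sufficient conditions for standardization is not addressed here.

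\appendix

\section{Discontinuous GEV parameters}
\label{app}

Nothing above depends on this appendix. Here we identify processes whose trajectories agree almost surely.

\begin{prop}
Let $\xi$ be a usc process with $\GEV(\theta(s))$ margins, for an arbitrary $\theta : \D \to \Theta$. Suppose that \eqref{eq:finite} holds and that $\xi^*$ in \eqref{eq:star} is a usc process. Then the conclusions of Proposition~\ref{prop:maxII} hold.
\end{prop}

\begin{proof}
The margins of $\xi^*$ are still unit-Fr\'echet. By Lemma~\ref{lem:fatou} and Proposition~\ref{prop:maps}, $T = \QQ_\theta\FF_{\theta^*}$ maps $\USC$ measurably to itself, so $\tilde\xi = T\xi^*$ is a usc process. The argument showing $\tilde\xi = \xi$ almost surely did not involve the continuity of $\theta$. If $\xi^*$ is simple max-stable, $\xi$ is therefore max-stable by Lemma~\ref{lem:change}.

Suppose that $\xi$ is max-stable. Consider the nonnegative usc processes $A = \bigvee_{i=1}^n \xi_i^*$ and $B = n\xi^*$, where the $\xi_i^*$ are independent copies of $\xi^*$. By \eqref{eq:scale},
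\[
  TA = \bigvee_{i=1}^n T\xi_i^* \eqd a_{n,\theta}\,T\xi^* + b_{n,\theta} = TB.
\]
The sets $\{z \in \USC : z \le w\}$, $w \in \USC$, are exactly the complements of the sets $H(G)$, $G$ open. Indeed, given $w$, take for $G$ the complement of $\hypo w$; given $G$, take the usc function $w(s) = \inf\{x : (s,x) \in G\}$. These sets thus form a generating $\pi$-system. In each coordinate, $T$ is strictly increasing on $[0,\infty]$. For usc $w \ge 0$, it follows that
\[
  \Pr[A \le w] = \Pr[TA \le Tw] = \Pr[TB \le Tw] = \Pr[B \le w].
\]
For all other $w$, the two outer probabilities are zero. Hence $A \eqd B$.
\end{proof}

\end{document}
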